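\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\epsilon}
\newcommand{\hy}{\hat y}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Destabilizing equatorial waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyd and Christidis found numerically in 1982 that an arbitrarily weak linear shear makes the equatorial Kelvin wave unstable. We prove this, with the sharp exponentially small growth rate. We also treat the other equatorial waves and general smooth currents. Apart from an explicit resonant case, an eastward wave is unstable exactly when the current reaches its phase speed, whereas westward waves do not grow.
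\end{abstract}

\maketitle

\section{Introduction and results}

Near the equator, each vertical mode of a uniformly stratified hydrostatic fluid, linearized at a zonal current $U(y)$, obeys the system \cite{BC}
\begin{equation}\label{syst}
(\partial_t+U\partial_x)\begin{pmatrix}u\\v\\ \phi\end{pmatrix}
+\begin{pmatrix}0&U'-y/h&\partial_x\\ y/h&0&\partial_y\\ \partial_x&\partial_y&0\end{pmatrix}
\begin{pmatrix}u\\v\\ \phi\end{pmatrix}=0 .
\end{equation}
Here $(u,v)$ is the velocity, $\phi$ the pressure, $y\in\R$ the latitude and $y/h$ the Coriolis parameter. We write $h=\eps^2$, so that $\eps$ is the equatorial radius of deformation. In units of this radius, the current $U(y)=y$ is a uniform shear of strength $\eps$.

Fix a wavenumber $k\geq0$ and look for solutions of the form
\[
\big(u(y),\,ik\eps\,p(y),\,\phi(y)\big)\,e^{ik(x-ct)/\eps}.
\]
With $W=c-U$ and $q=y-hU'$, the equations are
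\begin{equation}\label{modes}
\phi=Wu+qp,\qquad h\phi'=-yu-hk^2Wp,\qquad hp'=W\phi-u .
\end{equation}
For $k=0$ they form the long wave approximation. A \emph{mode} is a nonzero smooth solution of \eqref{modes} with $u,p\in L^2(\R)$, counted up to a constant factor. It is \emph{growing} if $\Im c>0$.

For $U=0$ the modes are those of Matsuno \cite{Ma}, \cite{GS}. Set
\[
\nu(c)=\tfrac12\big(k^2(c^2-1)+1-c^{-1}\big).
\]
The Kelvin wave has speed $c_0=1$, and we give it the index $m=0$. The Yanai, Poincar\'e and Rossby waves of index $m\geq1$ have real speeds $c_0$ with $\nu(c_0)=m$. We call these numbers \emph{Matsuno speeds}. We leave out the root $c_0=-1$, which is spurious unless $k^2=1/2$.

Boyd and Christidis \cite{BC} concluded from computations that there is no minimum shear for the instability of the Kelvin wave. The growth is invisible at every order of perturbation theory. Its size, of order $e^{-1/\eps^2}$ up to a power of $\eps$, was studied by Natarov and Boyd \cite{NB}, and asymptotic derivations were announced by Griffiths \cite{Gr} and Shelton \cite{Sh}. A scalar model is analyzed in \cite{BN}, \cite{SCT}. These works are numerical or formal, and we know of no proof of the instability.

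This Note gives a proof, which applies to every eastward wave and needs no analyticity. We assume that $U$ is smooth and real, that $U'$ and $U''$ are bounded, and that $U(0)=0$ (which only amounts to a shift of $c$). Given a Matsuno speed $c_0$ of index $m$, we suppose that
\begin{equation}\label{hyp}
c_0\ \mbox{is a regular value of}\ U,\qquad \liminf_{|y|\to\infty}|U(y)-c_0|>0 .
\end{equation}
The roots $y_j$ of $U=c_0$ are the \emph{critical latitudes}. They are nonzero and finite in number. Define
\begin{gather*}
\alpha_j=\frac1{2y_jU'(y_j)},\\
N(y)=|y|^m e^{U(y)/2}\exp\Big(\mathrm{p.v.}\!\int_0^y\frac{\nu(c_0-U(y'))-m}{y'}\,dy'\Big).
\end{gather*}
The integrand is smooth at $0$, and differs from $\alpha_j/(y'-y_j)$ by a smooth function near $y_j$. Hence the two-sided limit
\[
N_j=\lim_{y\to y_j}|y-y_j|^{-\alpha_j}N(y)
\]
exists and is positive.

\begin{theorem}\label{main}
Assume \eqref{hyp}. There is $\rho>0$ such that, for all small $h$, the modes with $|c-c_0|\leq\rho$ are as follows.
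\begin{enumerate}
\item If there is no critical latitude, there is exactly one mode, and its speed is real.
\item If $c_0<0$, there is no growing mode.
\item If $c_0>0$ and at least one $\alpha_j$ is not a positive integer, there is exactly one growing mode. Its speed satisfies $c=c_0+\lambda h+O(h^{3/2})$ and
\begin{equation}\label{rate}
\Im c=\sum_j\big(C_j+o(1)\big)\,h^{\frac12-m+2\alpha_j}\,e^{-y_j^2/h},
\end{equation}
where
\[
C_j=\frac{\pi\,N_j^2\,e^{-2\lambda y_j/U'(y_j)}}
{\cP\,|U'(y_j)|\,y_j^2\,|2y_j|^{2\alpha_j}\,\Gamma(1-\alpha_j)^2}.
\]
\end{enumerate}
The real constants $\cP$ and $\lambda$ are defined in \eqref{P} and \eqref{lambda}, and $\cP$ has the sign of $c_0$. For the Kelvin wave,
\begin{equation}\label{kelvin}
\cP=2\sqrt\pi,\qquad \lambda=\tfrac12(1-k^2)U'(0)^2+\tfrac14U''(0).
\end{equation}
\end{theorem}

\begin{corollary}\label{linear}
Let $U(y)=y$. For every $k\geq0$ and all small $\eps$ the Kelvin mode is growing, with
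\begin{equation}\label{boyd}
\Im c\sim\frac{e^{-k^2/2}}{4\sqrt\pi}\;\eps^3\,e^{-1/\eps^2}.
\end{equation}
For $k>0$ and each $m\geq1$, the eastward wave of index $m$ is also growing for small $\eps$, with $\Im c\sim C\eps^{1-2m+2/c_0}e^{-c_0^2/\eps^2}$ and $C=C(k,m)>0$.
\end{corollary}

\begin{corollary}\label{jet}
Suppose that $U$ tends to $0$ at infinity, and that a Matsuno speed $c_0>0$ is a regular value of $U$. For small $h$, there is a growing mode with speed near $c_0$ if and only if $\max U>c_0$.
\end{corollary}

We claim no priority for the expression \eqref{boyd}. For $k=0$ it is, as far as we know, the one predicted by the works above, although we have seen only the abstracts of \cite{Gr} and \cite{Sh}. The accounts \cite{BC}, \cite{Gr} single out the Kelvin wave as the one that weak shear destabilizes. Corollary \ref{linear} shows that, for $k>0$, the number of growing modes in fact tends to infinity as the shear tends to zero. The resonant case, in which every $\alpha_j$ is a positive integer, is not decided here. It does not occur in either corollary.

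The mechanism is classical: a wave grows by exchanging pseudomomentum with a critical layer or with another wave \cite{Mi}, \cite{HY}, \cite{Ba}, \cite{VY}. For wind-generated waves it was made rigorous in \cite{BSWZ}. As in \cite{CGPS}, we treat the inverse of the rotation rate as a semiclassical parameter and reduce the system exactly before approximating. The main task is to follow the solution, with a small \emph{relative} error, to latitudes where it is exponentially small.

\section{Reduction to a system of two equations}\label{reduction}

Where $W\neq0$, differentiating the first equation of \eqref{modes} shows that \eqref{modes} is equivalent to
\begin{equation}\label{up}
hu'=-q\phi-hgp,\qquad hp'=W\phi-u,
\end{equation}
with $\phi=Wu+qp$ and $g=k^2+q'/W$. Near the equator we use
\[
\xi=y/\eps,\qquad V=\eps p,\qquad Q=q/\eps=\xi-\eps U'(\eps\xi),\qquad X=(u,V).
\]
Then $\phi=Wu+QV$, and \eqref{up} becomes
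\begin{equation}\label{X}
\partial_\xi X=A(\xi;c,\eps)X,\qquad
A=\begin{pmatrix}-QW&-Q^2-g\\ W^2-1&QW\end{pmatrix}.
\end{equation}
The matrix $A$ is traceless. A direct computation gives the pseudomomentum identity
\begin{equation}\label{flux}
\partial_\xi\Im(V\bar u)=\Im c\,\Big(2\Re(\phi\bar u)-q'\frac{|V|^2}{|W|^2}\Big).
\end{equation}
We shall also use the unknowns
\[
s=\tfrac12(\phi+u),\qquad r=\tfrac12(\phi-u).
\]
Replacing $U(y),u(y),p(y)$ by $U(-y),u(-y),-p(-y)$ preserves \eqref{up}. Estimates for $y\leq0$ therefore follow from those for $y\geq0$.

Consider first $\eps=0$, with $c\neq0,-1$. Then $2s=(1+c)u+\xi V$, and \eqref{X} is equivalent to
\[
(\partial_\xi+\xi)s=-\mu V,\qquad(\partial_\xi-\xi)V=2(c-1)s,
\]
where $\mu=\frac12(k^2(1+c)+c^{-1})$. Since $\mu(c-1)=\nu(c)$, the function $s$ solves Weber's equation $\partial_\xi^2s=(\xi^2-1-2\nu)s$.

Let $\psi_\nu(\xi)=2^{-\nu/2}D_\nu(\sqrt2\,\xi)$, where $D_\nu$ is the parabolic cylinder function \cite[Ch.~12]{NIST}. It is entire in $\nu$, it is equivalent to $\xi^\nu e^{-\xi^2/2}$ as $\xi\to+\infty$ (locally uniformly in $\nu$), and
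\[
(\partial_\xi+\xi)\psi_\nu=\nu\psi_{\nu-1},\qquad(\partial_\xi-\xi)\psi_{\nu-1}=-2\psi_\nu .
\]
Thus the solutions for which $s$ and $r$ are bounded at $+\infty$ are the multiples of
\begin{equation}\label{weber}
s=\psi_{\nu(c)},\qquad V=(1-c)\,\psi_{\nu(c)-1}.
\end{equation}

For $c=c_0$, \eqref{weber} is Matsuno's mode $X_0=(u_0,V_0)$. Its components are real polynomials times $e^{-\xi^2/2}$, and
\[
X_0(-\xi)=(-1)^m\sigma X_0(\xi),\qquad\sigma=\operatorname{diag}(1,-1).
\]
Its pseudomomentum is
\begin{equation}\label{P}
\cP=\int_\R\Big(2\phi_0u_0-\frac{V_0^2}{c_0^2}\Big)d\xi
=\frac1{c_0}\int_\R\big(u_0^2+\phi_0^2+k^2V_0^2\big)d\xi .
\end{equation}
The second equality is the identity $\int\partial_\xi(u_0V_0)\,d\xi=0$. Note also that
\[
\cP=\int_\R\det\big(X_0,\partial_cA(\xi;c_0,0)X_0\big)\,d\xi .
\]

Let $\mathcal G$ be the space of continuous functions which are $O(\langle\xi\rangle^ne^{-\xi^2/2})$ for some $n$. Fix $\delta>0$ such that $U\neq c_0$ on $[-\delta,\delta]$, and write the Taylor expansion $A(\xi;c_0,\eps)=A_0+\eps A_1+\eps^2A_2+\cdots$.

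\begin{proposition}\label{quasi}
There are real $X_1,X_2\in\mathcal G$ and $\lambda\in\R$ such that $Y=X_0+\eps X_1+\eps^2X_2$ satisfies, for some $n$,
\[
\partial_\xi Y-A(\xi;c_0+\lambda h,\eps)Y=O\big(\eps^3\langle\xi\rangle^ne^{-\xi^2/2}\big)
\qquad\mbox{on }|\xi|\leq\delta/\eps .
\]
For the Kelvin wave, \eqref{kelvin} holds.
\end{proposition}

\begin{proof}
Let $\tilde X$ be a real solution of $\partial_\xi\tilde X=A_0\tilde X$ with $\det(X_0,\tilde X)=1$. Since $\mu\neq0$ at $c_0$, Weber's equation gives $\tilde X=O(\langle\xi\rangle^ne^{\xi^2/2})$. If $f\in\mathcal G$ and $\int_\R\det(X_0,f)=0$, then
\[
\tilde X\int_{-\infty}^\xi\det(X_0,f)+X_0\int_0^\xi\det(f,\tilde X)
\]
is a solution in $\mathcal G$ of $(\partial_\xi-A_0)X=f$.

We have $A(-\xi;c,-\eps)=-\sigma A(\xi;c,\eps)\sigma$, so $\det(X_0,A_1X_0)$ is odd. We can therefore solve $(\partial_\xi-A_0)X_1=A_1X_0$. Put
\begin{equation}\label{lambda}
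\lambda=-\frac1\cP\int_\R\det(X_0,A_1X_1+A_2X_0)\,d\xi .
\end{equation}
With this choice we can solve
\[
(\partial_\xi-A_0)X_2=A_1X_1+A_2X_0+\lambda\,\partial_cA(\xi;c_0,0)X_0,
\]
and Taylor's formula gives the estimate.

For the Kelvin wave, $X_0=(\psi_0,0)$ with $\psi_0=e^{-\xi^2/2}$, so $\cP=2\sqrt\pi$. Let $a=U'(0)$. Then
\[
A_1X_0=a\,(1+\xi^2,\,-2\xi)\,\psi_0,\qquad X_1=a\,(-k^2\xi,\,1)\,\psi_0 .
\]
The integrand in \eqref{lambda} is $\big(2a^2k^2\xi^2-a^2-U''(0)\xi^2\big)e^{-\xi^2}$, which gives \eqref{kelvin}.
\end{proof}

\section{Propagation from infinity to the equator}\label{propagation}

Let $\D=\{|c-c_0|\leq\rho\}$. Set $\D_+=\D\cap\{\Im c>0\}$ if there are critical latitudes, and $\D_+=\D$ otherwise. We take $\rho$ so small that $0,-1\notin\D$, that $U=\Re c$ has exactly one root $\hy_j$ near each $y_j$, and that
\begin{equation}\label{Wlow}
|W(y)|\geq C^{-1}\min\big(1,\ |\Im c|+\min\nolimits_j|y-\hy_j|\big)
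\qquad(c\in\D,\ y\in\R).
\end{equation}
We may assume that $U'(\hy_j)\neq0$ and $\delta<|\hy_j|<L-1$ on $\D$, for a fixed $L>1$. The variable in the $j$-th critical layer is
\[
\tau_j=\hy_j(y-\hy_j)/h .
\]

Exactly one component of $X_0(0)$ is nonzero. We call a solution \emph{normalized} if, at $\xi=0$, this component agrees with that of $X_0$. For $\rho$ small and $c\in\D$, the solution \eqref{weber} has a normalized multiple $X_+^c$. We put $X_-^c(\xi)=(-1)^m\sigma X_+^c(-\xi)$. Both are equal to $X_0$ when $c=c_0$.

Where $q\neq0$ we have $qp=(1-W)s+(1+W)r$, and \eqref{modes}, \eqref{up} give
\begin{equation}\label{sr}
\begin{aligned}
s'&=-\frac qh s-\frac12\big(U'u+(k^2W+g)p\big)=:-\frac yhs+M_{11}s+M_{12}r,\\
r'&=\frac qh r-\frac12\big(U'u+(k^2W-g)p\big)=:\frac yhr+M_{21}s+M_{22}r .
\end{aligned}
\end{equation}
In particular
\begin{equation}\label{M11}
M_{11}=\frac{U'}2+\frac{k^2(W^2-1)+q'(1-W^{-1})}{2q}.
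\end{equation}
This form is useful in the outer region
\[
\Omega_\ell=\big\{y\geq\ell\eps:\ \max(|\tau_j|,\Im c/h)\geq\ell\ \mbox{ whenever }y_j>0\big\}.
\]

\begin{lemma}\label{outer}
There are $\ell_0$ and $C$ with the following property. Let $\ell\geq\ell_0$, $h\leq\ell^{-2}$, $c\in\D_+$ and $[a,b]\subset\Omega_\ell$. If a nonzero solution satisfies $|r(b)|\leq|s(b)|$, then on $[a,b]$
\begin{equation}\label{cone}
s\neq0,\qquad|r|\leq|s|,\qquad\Big|\frac{s'}s+\frac yh\Big|\leq\frac y{2h}.
\end{equation}
If moreover $b\leq L$, then
\begin{equation}\label{wkb}
\int_a^b\Big|\frac{s'}s+\frac yh-M_{11}\Big|\,dy\leq\frac C\ell .
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega=y+y^{-1}+|W|^{-1}$ and $\chi=h\omega/y$. On $\Omega_\ell$ we have $q\geq y/2$ and $C^{-1}\ell h\leq|W|\leq C(1+y)$. Moreover $y$ and $W$ are never small together. Hence
\[
|M_{ij}|\leq C\omega,\qquad\chi\leq C/\ell,\qquad|\chi'|\leq C\omega\chi,
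\]
and, by \eqref{Wlow},
\begin{equation}\label{weight}
\int_{\Omega_\ell\cap[0,L]}\chi\omega\,dy
\leq Ch\int_{\Omega_\ell\cap[0,L]}\big(1+y^{-3}+|W|^{-2}\big)dy\leq\frac C\ell .
\end{equation}
Choose $\ell_0$ so that $|M_{ij}|\leq y/(8h)$ and $|\chi'|\leq\omega$. The quotient $z=r/s$ solves
\begin{equation}\label{riccati}
z'=\frac{2y}hz+M_{21}+(M_{22}-M_{11})z-M_{12}z^2 .
\end{equation}
When $|z|=1$ this gives $(|z|^2)'>0$. The disc $|z|\leq1$ is thus invariant as $y$ decreases. Since $s'/s=-y/h+M_{11}+M_{12}z$, we obtain \eqref{cone}.

Next, $|z|'\geq2y|z|/h-C\omega$ almost everywhere. Multiplying by $\chi$ and integrating by parts, we get
\[
2\int_a^b\omega|z|\leq\chi(b)+\int_a^b\omega|z|+C\int_a^b\chi\omega .
\]
By \eqref{weight}, $\int_a^b|M_{12}z|\leq C/\ell$, which is \eqref{wkb}.
\end{proof}

Solve \eqref{riccati} on $[L,b]$ with $z(b)=0$. The difference $d$ of two such solutions satisfies $|d|'\geq y|d|/h$. They therefore converge as $b\to\infty$, uniformly in $c$. The limit, together with $s(L)=1$, defines a solution of \eqref{up} which is holomorphic in $c$ and satisfies \eqref{cone} on $[L,\infty)$. We call it the \emph{decaying solution}. Since the Wronskian is constant, every solution with $u,p\in L^2(L,\infty)$ is a multiple of it.

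A sequence of parameters $(h,c)$ with $c\in\D_+$ is \emph{admissible} if
\[
h\to0,\qquad c\to c_*\in\D,\qquad|\Im c|/h\to\eta\in[0,\infty].
\]
Every sequence with $h\to0$ has an admissible subsequence. It is thus enough to prove each of our asymptotic statements along admissible sequences.

\begin{proposition}\label{global}
Along an admissible sequence, the decaying solution has a normalized multiple $X_+$ for small $h$. There are $\ell$ and $C$, depending on the sequence, such that:
\begin{enumerate}
\item $X_+\to X_+^{c_*}$ locally uniformly in $\xi\geq0$;
\item on $\Omega_\ell$ we have $|r|\leq|s|$, $|s|\geq C^{-1}e^{-\xi^2}$ and $|X_+|\leq Ce^{-\xi^2/4}$;
\item if $\eta<\infty$, the conclusions of Lemma \ref{layer} hold at each $\hy_j>0$, with
\[
C^{-1}e^{-\hy_j^2/h}\leq|\kappa_j|\leq Ce^{-\hy_j^2/(4h)}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{outer}, \eqref{cone} holds on the unbounded component of $\Omega_\ell$. If $\eta=\infty$, this component is eventually all of $[\ell\eps,\infty)$.

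If $\eta<\infty$, take $\ell>\eta$ and apply Lemma \ref{layer} of the Appendix at the largest positive $\hy_j$. After enlarging $\ell$, \eqref{exit} gives $|r|<|s|$ at $\tau_j=-\ell$ for small $h$. Then \eqref{cone} holds on the next component of $\Omega_\ell$. After finitely many steps it holds on all of $\Omega_\ell$.

Scale the solution so that $|X|=1$ at $\xi=\ell$. The matrix $A(\xi;c,\eps)$ tends to $A(\xi;c_*,0)$ locally uniformly. So every subsequence has a further subsequence which converges to a nonzero solution of the limit system. By \eqref{cone}, the limits of $s$ and $r$ are bounded at $+\infty$. The limit is thus a nonzero multiple of $X_+^{c_*}$. This allows the normalization and proves (1).

We now integrate \eqref{cone} outwards from $\xi=\ell$. By \eqref{exit}, for $\ell$ large, $|s/\kappa_j|$ has finite nonzero limits at $\tau_j=\pm\ell$. Crossing a layer thus changes both $\log|s|$ and $y^2/h$ by bounded amounts. This gives the bounds on $s$ and $\kappa_j$. Finally $|X|\leq C|s|$ on $\Omega_\ell$, because $u=s-r$ and $V=(\phi-Wu)/Q$.
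\end{proof}

By reflection we obtain a normalized solution $X_-$ decaying at $-\infty$, with the same properties. By the remark on subsequences, $X_\pm$ exist for all $c\in\D_+$ once $h$ is small.

\section{Balance of pseudomomentum and proof of the Theorem}

The speeds in $\D_+$ of the modes are the zeros of the holomorphic function
\[
\cD_h(c)=\det\big(X_+(0),X_-(0)\big),
\]
and each zero carries exactly one mode. Let $X=X_\pm$ on $\pm\xi>0$. The vectors $X_\pm(0)$ have one real component in common, so
\[
\Im\cD_h=\Im(V_-\bar u_-)(0)-\Im(V_+\bar u_+)(0).
\]
Integrate \eqref{flux} on both half-lines, and separate the layers $J_j=\{|\tau_j|\leq1\}$. We find the exact relation
\begin{equation}\label{balance}
\Im\cD_h(c)=\cP_h(c)\,\Im c-\sum_j\Phi_j(c),
\end{equation}
where
\begin{gather*}
\cP_h=\int_\R2\Re(\phi\bar u)\,d\xi-\int_{\R\setminus\bigcup J_j}q'\frac{|V|^2}{|W|^2}\,d\xi,\\
\Phi_j=\eps\int_{J_j}q'\,|p|^2\,\frac{\Im c}{|W|^2}\,dy .
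\end{gather*}
For small $h$ we have $q'=1-hU''>0$, and hence $\Phi_j\geq0$.

Outside the $J_j$ we have $|W|\geq h/C$. By Proposition \ref{global}, the region $|y|\geq\delta$ therefore contributes an exponentially small amount to $\cP_h$, and dominated convergence applies in $|y|\leq\delta$. It follows that, uniformly on $\D_+$,
\[
\cD_h\to\cD_0,\qquad\cP_h\to\cP_0 .
\]
Here $\cD_0$ and $\cP_0$ are formed in the same way from $X_\pm^c$, with $W=c$, $q'=1$ and no layers.

The function $\cP_0$ is continuous, with $\cP_0(c_0)=\cP$. The function $\cD_0$ is holomorphic, vanishes at $c_0$, and satisfies $\Im\cD_0=\cP_0\Im c$. Thus $\cD_0'(c_0)=\cP\neq0$. After decreasing $\rho$, the point $c_0$ is the only zero of $\cD_0$ in $\D$, and for small $h$
\begin{equation}\label{close}
|\cD_h(c)-\cP(c-c_0)|\leq\tfrac12|\cP|\rho,\qquad|\cP_h(c)-\cP|\leq\tfrac12|\cP|\qquad\mbox{on }\D_+ .
\end{equation}

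If there is no critical latitude, Rouch\'e's theorem gives exactly one zero in $\D$. It is real because $\cD_h(\bar c)=\overline{\cD_h(c)}$. This proves (1). If $c_0<0$, then $\cP_h<0$, and \eqref{balance} gives $\Im\cD_h<0$ whenever $\Im c>0$. This proves (2). We prove (3) in three steps.

\medskip\noindent\emph{Existence and uniqueness.}
Consider an admissible sequence with $\eta=0$, and let $y_*=\lim\hy_j$ and $\alpha=1/(2y_*U'(y_*))$. On $J_j$ the measure $\Im c\,|W|^{-2}dy$ has mass tending to $\pi/|U'(y_*)|$, and it concentrates at $\tau_j=0$. Lemma \ref{layer} gives
\begin{equation}\label{Phi}
\Phi_j=\frac{\pi\eps|\kappa_j|^2}{|U'(y_*)|}\Big(\frac1{\Gamma(1-\alpha)^2}+o(1)\Big).
\end{equation}
Choose $j$ such that $\alpha_j$ is not a positive integer. For $\rho$ small, $\alpha$ is not one either, whatever $c_*\in\D$. Then \eqref{Phi} and the lower bound on $\kappa_j$ show that, for small $h$,
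\[
\Phi_j(c)\geq e^{-3L^2/h}\qquad\mbox{for all }c\in\D\mbox{ with }0<\Im c\leq h^2 .
\]

Fix such an $h$. By \eqref{balance}, $\Im\cD_h<0$ on the chord $\D\cap\{\Im c=\gamma\}$ for every small enough $\gamma>0$. Compare $\cD_h$ with
\[
\Lambda(c)=\cP\,(c-c_0-i\rho/8)
\]
on the boundary of $\D\cap\{\Im c\geq\gamma\}$. On the chord both have negative imaginary part. On the arc, \eqref{close} gives $|\cD_h-\Lambda|\leq\frac58\cP\rho<|\Lambda|$. So the linear homotopy between them does not vanish on the boundary, and $\cD_h$ has exactly one zero inside. As $\gamma$ is arbitrarily small, $\cD_h$ has exactly one zero in $\D_+$.

\medskip\noindent\emph{The phase speed.}
From now on $c$ is this zero and $X$ is the corresponding mode. Since $\cD_h\to\cD_0$, we have $c\to c_0$. Let $c^a=c_0+\lambda h$, and let $Y$ be as in Proposition \ref{quasi}. As $A$ is traceless, on $|\xi|\leq\delta/\eps$ we have
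\[
\partial_\xi\det(Y,X)=\det\big(Y,[A(\xi;c,\eps)-A(\xi;c^a,\eps)]X\big)+O(\eps^3e^{-\xi^2/2}).
\]
Integrate over this interval. The boundary terms are exponentially small, and $X\to X_0$ with a Gaussian bound. Hence $(c-c^a)(\cP+o(1))=O(\eps^3)$, that is,
\[
c=c_0+\lambda h+O(h^{3/2}).
\]
Since $\lambda$ is real, we are in the case $\eta=0$. Moreover
\begin{equation}\label{shift}
\hy_j=y_j+O(h),\qquad\frac{\hy_j^2}h=\frac{y_j^2}h+\frac{2\lambda y_j}{U'(y_j)}+o(1).
\end{equation}

\medskip\noindent\emph{The growth rate.}
It remains to compute $|\kappa_j|$. By reflection we may take $y_j>0$. Set
\[
\Sigma(y)=\frac{\eps^me^{y^2/(2h)}|s(y)|}{N(y)},\qquad
K_j=\frac{\eps^m\,y_j}{N_j}\Big(\frac{2y_j}h\Big)^{\alpha_j}e^{\hy_j^2/(2h)}\,|\kappa_j| .
\]
We write $a\approx b$ if $\limsup_{h\to0}|\log(a/b)|$ tends to $0$ as $\ell\to\infty$. We make three observations.

First, $\Sigma(\ell\eps)$ tends to $\ell^{-m}e^{\ell^2/2}|\psi_m(\ell)|$ as $h\to0$. Thus $\Sigma(\ell\eps)\approx1$.

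Second, $N'/N=U'/2+\nu(c_0-U)/y$. Since $c-c_0=O(h)$, formula \eqref{M11} gives, for large $\ell$,
\[
|M_{11}-N'/N|\leq Ch\omega^2\leq C\chi\omega\qquad\mbox{on }\Omega_\ell\cap[0,L],
\]
with $\omega,\chi$ as in the proof of Lemma \ref{outer}. By \eqref{wkb} and \eqref{weight}, $\log\Sigma$ varies by at most $C/\ell$ on each bounded component of $\Omega_\ell$.

Third, at each of the two points $\tau_j=\pm\ell$, the definition of $N_j$, \eqref{shift} and \eqref{exit} give
\[
N\approx N_j\Big(\frac{h\ell}{y_j}\Big)^{\alpha_j},\qquad
e^{y^2/(2h)}\approx e^{\hy_j^2/(2h)}e^{\tau_j},\qquad
|s|\approx|\kappa_j|\,y_j(2\ell)^{\alpha_j}e^{-\tau_j}.
\]
So $\Sigma\approx K_j$ on both sides of the layer.

Moving outwards from the equator, we conclude that $K_j\approx1$ for every $j$. As $K_j$ does not depend on $\ell$, this means $K_j\to1$. With \eqref{shift} we obtain, for either sign of $y_j$,
\[
|\kappa_j|^2\sim\frac{N_j^2\,e^{-2\lambda y_j/U'(y_j)}}{y_j^2\,|2y_j|^{2\alpha_j}}\;h^{2\alpha_j-m}\,e^{-y_j^2/h}.
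\]
At a zero of $\cD_h$, \eqref{balance} reads $\cP_h\Im c=\sum_j\Phi_j$, and here $\cP_h\to\cP$. Inserting \eqref{Phi} gives \eqref{rate}. The Theorem is proved. \qed

\begin{proof}[Proof of the corollaries]
The function $\nu$ is increasing on $(0,\infty)$, vanishes at $1$, and tends to $+\infty$ if $k>0$. For $k>0$ there is thus one eastward speed $c_0\geq1$ of each index.

For $U(y)=y$ the only critical latitude is $y_1=c_0$, and $\alpha_1=1/(2c_0)$ lies in $(0,\frac12]$. So part (3) of the Theorem applies. For the Kelvin wave, $\alpha_1=\frac12$, $\lambda=\frac12(1-k^2)$ and
\[
N(y)=|1-y|^{1/2}\exp\big(\tfrac12y+k^2(\tfrac14y^2-y)\big).
\]
Hence
\[
C_1=\frac{\pi\,e^{1-3k^2/2}\,e^{k^2-1}}{2\sqrt\pi\cdot2\cdot\Gamma(1/2)^2}=\frac{e^{-k^2/2}}{4\sqrt\pi},
\]
which completes the proof of Corollary \ref{linear}.

In Corollary \ref{jet}, the case $\max U=c_0$ is excluded because $c_0$ is a regular value. If $\max U<c_0$, part (1) applies. If $\max U>c_0$, a critical latitude farthest from the equator has $y_jU'(y_j)<0$. Then $\alpha_j<0$ and part (3) applies.
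\end{proof}

\appendix
\section{A Lemma on critical layers}

For real $\alpha\neq0$, let $F_\alpha(\zeta)=\mathrm W_{\alpha,1/2}(2\zeta)$ be Whittaker's function, continued from $\zeta>0$ to the closed half-plane $\alpha\Im\zeta\leq0$. We use the following facts \cite[\S13.14]{NIST}. The function $F_\alpha$ solves $F''=(1-2\alpha/\zeta)F$. It is continuous at $0$, with
\[
F_\alpha(0)=1/\Gamma(1-\alpha).
\]
Finally, $F_\alpha(\zeta)\sim(2\zeta)^\alpha e^{-\zeta}$ as $\zeta\to\infty$ in any closed subsector of $|\arg\zeta|<3\pi/2$. By Cauchy's formula, $F_\alpha'/F_\alpha\to-1$ there.

Fix an admissible sequence with $\eta<\infty$, and an index $j$ with $y_j>0$. Write $\hy=\hy_j$, $\tau=\tau_j$, and
\[
y_*=\lim\hy,\qquad\alpha=\frac1{2y_*U'(y_*)},\qquad\tau_0=\frac{i\eta\,y_*}{U'(y_*)},\qquad F(\tau)=F_\alpha(\tau-\tau_0).
\]

\begin{lemma}\label{layer}
Let $\ell\geq\ell_0$ with $\ell>\eta$. Consider nonzero solutions of \eqref{up} which satisfy $|r|\leq|s|$ on the component of $\Omega_\ell$ starting at $\tau=\ell$. There are numbers $\kappa_j\neq0$, depending on $(h,c)$, such that
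\[
p/\kappa_j\to F,\qquad u/\kappa_j\to-y_*F' .
\]
The first convergence is locally uniform in $\tau\in\R$. The second holds in $L^2_{\rm loc}(\R)$, and locally uniformly in $\tau\neq0$. The limits $s_*,r_*$ of $s/\kappa_j,r/\kappa_j$ satisfy
\begin{equation}\label{exit}
|s_*(\tau)|\sim y_*|2\tau|^\alpha e^{-\tau},\qquad r_*(\tau)/s_*(\tau)\to0\qquad\mbox{as }\tau\to\pm\infty .
\end{equation}
\end{lemma}

\begin{proof}
With $f=u/\hy$ and $w=W/h$, the system \eqref{up} is
\[
\partial_\tau f=-\frac{qW}{\hy}f-\frac{q^2+hk^2}{\hy^2}\,p-\frac{q'}{\hy^2w}\,p,\qquad
\partial_\tau p=(W^2-1)f+\frac{qW}{\hy}\,p .
\]
On bounded $\tau$-intervals we have, uniformly,
\[
W\to0,\qquad q\to y_*,\qquad w\to w_*=-\frac{U'(y_*)}{y_*}(\tau-\tau_0).
\]

When $\eta=0$ the coefficient $1/w$ is not bounded in $L^1_{\rm loc}$, so we remove it. Take $\log w$ with argument in $[0,\pi]$, and let $b=-q'(y)/(\hy U'(y))$. Then $b\to-2\alpha$, $\partial_\tau b\to0$, and
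\[
\frac{q'}{\hy^2w}=\partial_\tau(b\log w)-(\partial_\tau b)\log w .
\]
Put $\tilde f=f+b\,p\log w$. The pair $(\tilde f,p)$ solves a linear system whose entries are polynomials of degree at most two in $\log w$, with locally uniformly convergent coefficients.

The derivative of $\Re w$ stays away from zero, so $\log w$ is bounded in $L^4_{\rm loc}$. It tends to $\log w_*$ almost everywhere, and hence in $L^2_{\rm loc}$. The matrices of the systems therefore converge in $L^1_{\rm loc}$. By Gronwall's lemma, their fundamental solutions converge locally uniformly.

Away from $\tau=\tau_0$, the limit system is equivalent to
\[
f=-\partial_\tau p,\qquad\partial_\tau^2p=\Big(1-\frac{2\alpha}{\tau-\tau_0}\Big)p .
\]
If $\eta>0$, it has a solution on $\R$ with $p=F$. The same is true for $\eta=0$. Indeed, as $\eta\downarrow0$, the matrix of the limit system converges in $L^1_{\rm loc}$, and the Cauchy data of that solution at $\tau=1$ converge too. In both cases, the solutions bounded at $+\infty$ are the multiples of this one.

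Scale the given solutions so that $|(\tilde f,p)|=1$ at $\tau=\ell$. Every subsequence has a further subsequence which converges to a nonzero solution of the limit system. By \eqref{cone}, $|s|$ is decreasing and $|r|\leq|s|$ to the right of $\tau=\ell$. So the limit is bounded at $+\infty$, and is a nonzero multiple of the solution with $p=F$.

Fix a real number $\bar\tau$ with $F(\bar\tau)\neq0$, and set $\kappa_j=p(\bar\tau)/F(\bar\tau)$. Then $(\tilde f,p)/\kappa_j$ converges locally uniformly along the whole sequence. Since $u=\hy(\tilde f-b\,p\log w)$, the two stated convergences follow. Finally $\phi/\kappa_j\to y_*F$ for $\tau\neq0$, so
\[
s_*=\tfrac12y_*(F-F'),\qquad r_*=\tfrac12y_*(F+F').
\]
As $\alpha$ is real and $\tau_0$ is purely imaginary, the asymptotics of $F_\alpha$ give \eqref{exit}.
\end{proof}

\end{document}
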